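\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{A sharp colourful version of F\"uredi's theorem\\ on intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(r,m)$ be the largest $t$ for which there are $m$ pairwise cross-intersecting $r$-graphs, each with fractional covering number at least $t$. Aharoni, Berger, Briggs, Guo and Zerbib proved that $g(r,r+2)<r$, and that $g(r,m)\le r-1+1/r$ when $m$ is large in terms of $r$. We show that the second bound already holds for $m=r+2$, with equality only when all the hypergraphs are the same projective plane. The number $r+2$ is best possible whenever $r$ is a prime power. Our proof uses a weighted count of the pairs covered by fractional matchings. It also gives an analogue for symmetric designs and a result on monochromatic components of complete multipartite graphs.
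\end{abstract}

\section{Introduction}

A \emph{fractional matching} of an $r$-graph\footnote{An \emph{$r$-graph} is a finite non-empty family of $r$-element sets, called edges.} $H$ is a function $w:H\to[0,1]$ such that the edges containing any given vertex have total weight at most $1$. Its \emph{size} is $\sum_{A\in H}w(A)$. By linear programming duality, the largest possible size equals the \emph{fractional covering number} $\tau^*(H)$. If $H$ is intersecting then every edge is a cover, so $\tau^*(H)\le r$. A basic theorem of F\"uredi~\cite{F} improves this to $\tau^*(H)\le r-1+1/r$. More precisely, either $H$ is a projective plane of order $r-1$ and equality holds, or $\tau^*(H)\le r-1$. Frankl and F\"uredi~\cite{FF} obtained the bound $(r-1)/\lambda+1/r$ when any two edges share at least $\lambda$ vertices, and F\"uredi, Kahn and Seymour~\cite{FKS} proved weighted versions. Many applications can be found in the survey~\cite{Fs}.

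We say that $r$-graphs $H_1,\dots,H_m$, not necessarily distinct, are \emph{pairwise cross-$\lambda$-intersecting} if $|A\cap B|\ge\lambda$ whenever $A\in H_i$, $B\in H_j$ and $i\ne j$; we omit $\lambda$ when it is $1$. Aharoni, Berger, Briggs, Guo and Zerbib~\cite[Section 3]{ABBGZ} introduced the function
\[
g(r,m)=\max\ \min_{1\le i\le m}\tau^*(H_i),
\]
where the maximum\footnote{For $m\ge2$ we have $\tau^*(H_i)\le r$, so a basic optimal fractional matching uses at most $r^2$ edges. Thus only finitely many values occur.} is over pairwise cross-intersecting $r$-graphs $H_1,\dots,H_m$. F\"uredi's bound can fail in this setting: the parallel classes of an affine plane of order $r$ show that $g(r,r+1)=r$ when $r$ is a prime power. It was proved in~\cite{ABBGZ} that $g(r,r+2)<r$ and, by a sunflower argument, that $g(r,m)\le r-1+1/r$ when $m$ is large in terms of $r$. This leaves the problem of determining how many hypergraphs are needed to restore F\"uredi's bound.

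The best estimate that we can extract from the literature is quadratic in $r$. Aharoni, Holzman and Jiang~\cite{AHJ} showed that, given $\lceil rt\rceil$ $r$-graphs with $\tau^*\ge t$, one can select at most one edge from each to form an $r$-graph with $\tau^*\ge t$. Combined with F\"uredi's theorem, this shows that $m=r^2-r+2$ suffices. Our main result is that $r+2$ hypergraphs are enough. (We regard a triangle as a projective plane of order $1$.)

\begin{theorem}\label{th:main}
Let $r\ge2$ and $m\ge r+2$. Then $g(r,m)\le r-1+1/r$. Moreover, if $H_1,\dots,H_m$ are pairwise cross-intersecting $r$-graphs with $\tau^*(H_i)\ge r-1+1/r$ for every $i$, then $H_1=\dots=H_m$ is a projective plane of order $r-1$.
\end{theorem}

Thus for $m\ge r+2$ we have $g(r,m)=r-1+1/r$ if and only if a projective plane of order $r-1$ exists. The example above shows that $r+2$ cannot be replaced by $r+1$ for any prime power $r$. Our method also gives the following version of the theorem of Frankl and F\"uredi.

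\begin{theorem}\label{th:lambda}
Let $1\le\lambda\le r-2$ and $m>1+\frac{r^2}{r-\lambda-1}$. Suppose that $H_1,\dots,H_m$ are pairwise cross-$\lambda$-intersecting $r$-graphs with $\tau^*(H_i)\ge\frac{r-1}{\lambda}+\frac1r$ for every $i$. Then equality holds for every $i$, and $H_1\cap\dots\cap H_m$ contains a symmetric $(r,\lambda)$-design.
\end{theorem}

Here a \emph{symmetric $(r,\lambda)$-design} is an $r$-graph with equally many vertices and edges in which every pair of vertices lies in exactly $\lambda$ edges. To see how large $m$ must be, take $r=q^{d-1}$ and $\lambda=q^{d-2}$, where $q$ is a prime power. The parallel classes of hyperplanes of $AG(d,q)$ are pairwise cross-$\lambda$-intersecting, and each has $\tau^*=r/\lambda$. There are $(r^2-\lambda)/(r-\lambda)$ of them, which is the bound of Plackett and Burman~\cite{PB} for orthogonal arrays. For these parameters the threshold in Theorem~\ref{th:lambda} exceeds this number by at most $10$.

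We prove both theorems by estimating how often pairs of vertices are covered. Second moment counts of this kind go back to Fisher's inequality, and for regular $\lambda$-intersecting families a short proof of the Frankl--F\"uredi bound along related lines was given by Calderbank~\cite{C}. The new difficulty is that an edge $A\in H_j$ may be disjoint from other edges of $H_j$, and these spoil the count. However, if some edge of another $H_i$ meets $A$ in $k$ vertices, then its remaining $r-k$ vertices cover all edges of $H_j$ that miss $A$. So a large loss in $H_j$ forces $A$ to have small intersections with the edges of all the other hypergraphs, and $r+1$ of these are just enough to repay the loss.

We write $[m]=\{1,\dots,m\}$ and $a_+=\max\{a,0\}$. If $f$ is a function on vertices and $A$ is a set of vertices, then $f(A)=\sum_{u\in A}f(u)$. Sums over $u\ne v$ are always over ordered pairs.

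The rest of the paper is arranged as follows. Section~2 collects some properties of fractional matchings in cross-intersecting hypergraphs. In Section~3 we prove Theorem~\ref{th:lambda}, and then sharpen two of the estimates to obtain Theorem~\ref{th:main}. Section~4 treats $r$-partite hypergraphs and deduces an extension of a theorem of Gy\'arf\'as on edge-coloured graphs. We finish with some open problems.

\section{Properties of fractional matchings}

Fix integers $r>\lambda\ge1$ and $m\ge2$, and a real number $\tau>0$. A \emph{system} consists of pairwise cross-$\lambda$-intersecting $r$-graphs $G_1,\dots,G_m$ together with, for each $i$, a fractional matching $w_i$ of $G_i$ that has size exactly $\tau$ and is positive on every edge. Let $V$ be the union of all the edges. For distinct $u,v\in V$ define
\[
\ell_i(u)=\sum_{B\in G_i:\,u\in B}w_i(B),\qquad
\ell(u)=\frac1m\sum_{i=1}^m\ell_i(u),\qquad
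x(u,v)=\sum_{i=1}^m\ \sum_{B\in G_i:\,u,v\in B}w_i(B).
\]
Note that $0<\ell(u)\le1$. By scaling maximum fractional matchings and discarding edges of weight zero we obtain the following.

\begin{observation}\label{obs:system}
Suppose that $H_1,\dots,H_m$ are pairwise cross-$\lambda$-intersecting and $\tau^*(H_i)\ge\tau$ for every $i$. Then there is a system with $G_i\subseteq H_i$ for every $i$, such that $\ell_i(u)<1$ for all $u$ whenever $\tau^*(H_i)>\tau$.
\end{observation}

An \emph{edge of the system} is a pair $(j,A)$ with $A\in G_j$. Put $s=r-\lambda\tau$. We attach the following quantities to an edge $(j,A)$, suppressing it from the notation:
\begin{gather*}
k=\max\{|A\cap B|:B\in G_i,\ i\ne j\},\qquad
M_i=\sum_{B\in G_i}w_i(B)\,|A\cap B|\,(|A\cap B|-\lambda),\\
D_i=r-\ell_i(A),\qquad D=r-\ell(A)=\frac1m\sum_{i=1}^mD_i.
\end{gather*}
We call $k$ the \emph{type} of the edge. Clearly $\lambda\le k\le r$ and $0\le D_i\le r$. Since $\ell_i(A)=\sum_{B\in G_i}w_i(B)|A\cap B|$, for every $i\in[m]$ we have
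\begin{equation}\label{eq:row}
\sum_{B\in G_i}w_i(B)\,(|A\cap B|-\lambda)=s-D_i.
\end{equation}
Our first lemma shows how the type of an edge controls its intersections.

\begin{lemma}\label{lem:local}
Let $(j,A)$ be an edge of type $k$. Then
\begin{enumerate}[(i)]
\item $D_i\le s$ and $M_i\le k(s-D_i)$ for every $i\ne j$,
\item $\sum_{B\in G_j}w_j(B)(|A\cap B|-\lambda)_+\le s-D_j+r-k$, and so $M_j\le r(s-D_j+r-k)$,
\item $(k-\lambda)\,w_j(A)\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\ne j$ then $\lambda\le|A\cap B|\le k$ for all $B\in G_i$, so (i) follows from~\eqref{eq:row}. Now choose $i\ne j$ and $F\in G_i$ with $|A\cap F|=k$. Every $B\in G_j$ satisfies
\[
\lambda\le|B\cap F|\le|B\cap A|+|B\cap(F\setminus A)|.
\]
Hence $\sum_{B\in G_j}w_j(B)(\lambda-|A\cap B|)_+\le\ell_j(F\setminus A)\le r-k$. Adding~\eqref{eq:row} for the index $j$ gives (ii). For (iii), apply~\eqref{eq:row} to the edge $(i,F)$ and the index $j$. All terms on the left are non-negative, and one of them is $(k-\lambda)w_j(A)$.
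\end{proof}

Next we set up the count of pairs. For an edge $(j,A)$ let
\[
\phi=m\sum_{u\ne v\in A}\frac{\ell(u)^2\ell(v)^2}{x(u,v)}.
\]
The denominators are positive, as $x(u,v)\ge w_j(A)$. For any quantity $f$ attached to edges we write $\av{f}=\sum_{j}\sum_{A\in G_j}w_j(A)f(j,A)$. Let $Q=\sum_{u\in V}\ell(u)^2$.

\begin{lemma}\label{lem:global}
We have
\[
\av{\phi}=m\sum_{u\ne v:\ x(u,v)>0}\ell(u)^2\ell(v)^2
\qquad\text{and}\qquad
\tau\av{\ell(A)^2}\ge mQ^2.
\]
\end{lemma}

\begin{proof}
The identity holds because the edges containing $u$ and $v$ have total weight $x(u,v)$. The inequality follows from Cauchy--Schwarz, since $\av{1}=m\tau$ and $\av{\ell(A)}=mQ$.
\end{proof}

Finally, we record a convenient way of expanding $\phi$. Given $c>0$, let
\[
C=\sum_{u\ne v\in A}x(u,v)\qquad\text{and}\qquad
R=\sum_{u\ne v\in A}\frac{\big(x(u,v)-c\,\ell(u)\ell(v)\big)^2}{x(u,v)}\ge0.
\]

\begin{observation}\label{obs:expand}
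For every edge and every $c>0$ we have
\[
\phi=\frac{2m}{c}\sum_{u\ne v\in A}\ell(u)\ell(v)+\frac{m}{c^2}(R-C)
\qquad\text{and}\qquad
C=\sum_{i=1}^mM_i+(\lambda-1)m(r-D).
\]
\end{observation}

Indeed, the first identity follows from $\theta^2/x=2\theta-x+(x-\theta)^2/x$. The second holds because $B\in G_i$ contributes $w_i(B)|A\cap B|(|A\cap B|-1)$ to $C$.

\section{Fractional covers of cross-intersecting hypergraphs}

In this section we prove Theorems~\ref{th:lambda} and~\ref{th:main}. In all the lemmas we assume that $r\ge\lambda+2$, and we consider a system with
\[
\tau=\frac{r-1}{\lambda}+\frac1r,\qquad\text{so that}\qquad s=\frac{r-\lambda}{r}.
\]
We take $c=m\lambda/r$ in the definition of $R$. The \emph{surplus} of an edge $(j,A)$ is
\[
\Delta=\phi+\sum_{u\in A}\ell(u)^3-\tau\,\ell(A)^2.
\]
The surplus is non-positive on average, by the next lemma. We will show that when $m$ is large enough it is non-negative on every edge, and that it can vanish everywhere only for a design.

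\begin{lemma}\label{lem:average}
$\av{\Delta}\le0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:global} we have $\av{\phi}\le mQ^2-m\sum_{u\in V}\ell(u)^4$ and $\tau\av{\ell(A)^2}\ge mQ^2$. Also $\av{\sum_{u\in A}\ell(u)^3}=m\sum_{u\in V}\ell(u)^4$.
\end{proof}

To bound the surplus of a single edge, put $\delta_u=1-\ell(u)$, so that $\sum_{u\in A}\delta_u=D$, and define
\[
e_i=M_i+(\lambda+1)D_i-rs,\qquad E=\sum_{i=1}^me_i.
\]
By Observation~\ref{obs:expand} we have
\begin{equation}\label{eq:E}
E=C-m\lambda(r-1-2D).
\end{equation}

\begin{lemma}\label{lem:surplus}
Every edge satisfies
\[
\lambda\Delta\ \ge\ \lambda D+(r+s)D^2+2(r-\lambda)\sum_{u\in A}\delta_u(1-\delta_u)+\frac{r^2}{m\lambda}(R-E).
\]
In particular, if $E\le0$ then $\Delta\ge0$, and equality implies $D=R=E=0$.
\end{lemma}

\begin{proof}
Since $2r-\lambda\tau=r+s$, Observation~\ref{obs:expand} gives
\[
\lambda\Delta=(r+s)(r-D)^2-\sum_{u\in A}\big(2r\ell(u)^2-\lambda\ell(u)^3\big)+\frac{r^2}{m\lambda}(R-C).
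\]
For $0\le y\le1$ we have
\[
2ry^2-\lambda y^3=(2r-\lambda)y-y(1-y)(2r-\lambda-\lambda y)\le(2r-\lambda)y-2(r-\lambda)y(1-y).
\]
We apply this with $y=\ell(u)$ for each $u\in A$. As $rs=r-\lambda$, we also have
\[
(r+s)(r-D)^2-(2r-\lambda)(r-D)=r^2(r-1-2D)+\lambda D+(r+s)D^2.
\]
The lemma now follows from~\eqref{eq:E}.
\end{proof}

Next we estimate the terms of $E$.

\begin{lemma}\label{lem:ei}
If $(j,A)$ has type $k$, then $e_j\le r(r-k)$, and $e_i\le-(r-\max\{k,\lambda+1\})s$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:local}(ii), as $r\ge\lambda+1$. For the second, let $k'=\max\{k,\lambda+1\}$. By Lemma~\ref{lem:local}(i) we have $e_i\le k'(s-D_i)+(\lambda+1)D_i-rs\le(k'-r)s$.
\end{proof}

Now we consider edges of type $r$, namely those that belong to at least two of the $G_i$.

\begin{lemma}\label{lem:shared}
If $(j,A)$ has type $r$ then $\Delta\ge0$. If equality holds, then $D=R=0$, the set $A$ meets every edge of the system in $\lambda$ or $r$ vertices, and for every $i\in[m]$ we have $A\in G_i$ and $w_i(A)=1/r$.
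\end{lemma}

\begin{proof}
As $A$ lies in two of the hypergraphs, it meets every edge of the system in at least $\lambda$ vertices. So for every $i\in[m]$, equation~\eqref{eq:row} gives $M_i\le r(s-D_i)$, with equality only if $|A\cap B|\in\{\lambda,r\}$ for all $B\in G_i$. Thus $e_i\le0$ for every $i$, and $\Delta\ge0$ by Lemma~\ref{lem:surplus}. If $\Delta=0$ then $D=R=E=0$. Hence every $D_i$ and every $e_i$ is zero, and all the intersections have size $\lambda$ or $r$. The only term that can be non-zero on the left of~\eqref{eq:row} is then the one with $B=A$. Therefore $A\in G_i$ and $(r-\lambda)w_i(A)=s$.
\end{proof}

\begin{lemma}\label{lem:design}
Suppose that every edge has type $r$ and surplus $0$. Then $G_1=\dots=G_m$ is a symmetric $(r,\lambda)$-design, and $\ell_i(u)=1$ for all $i\in[m]$ and $u\in V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shared}, the $G_i$ are all equal to one $r$-graph $G$, every weight is $1/r$, and every $\ell_i(u)$ is $1$. Thus $G$ has $r\tau$ edges and is $r$-regular, so $|V|=r\tau$. Since $R=0$, a pair that lies in some edge has $x(u,v)=m\lambda/r$, and so lies in exactly $\lambda$ edges of $G$. Each vertex therefore shares an edge with exactly $r(r-1)/\lambda=|V|-1$ other vertices, so every pair lies in some edge.
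\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lambda}]
Take a system as in Observation~\ref{obs:system}, and consider an edge of type $k<r$. We apply Lemma~\ref{lem:ei}. If $k=\lambda$ then
\[
E\le r(r-\lambda)-(m-1)(r-\lambda-1)s=\big(r^2-(m-1)(r-\lambda-1)\big)s<0.
\]
If $\lambda<k<r$ then $E\le(r-k)\big(r-(m-1)s\big)<0$, since $m-1>r^2/(r-\lambda)=r/s$. In both cases $\Delta>0$ by Lemma~\ref{lem:surplus}. It follows from Lemmas~\ref{lem:average} and~\ref{lem:shared} that every edge has type $r$ and surplus $0$. Lemma~\ref{lem:design} now provides the design. It also gives $\ell_i(u)=1$, so $\tau^*(H_i)=\tau$ by our choice of system.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

In the next three lemmas we assume that $\lambda=1$, $r\ge3$ and $m=r+2$. Thus $rs=r-1$ and $c=m/r$. The bound on $e_j$ in Lemma~\ref{lem:ei} is now slightly too weak. For edges of intermediate type we improve it by limiting the weight of the edge itself.

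\begin{lemma}\label{lem:middle}
If $(j,A)$ has type $k$ with $2\le k\le r-1$, then $\Delta\ge0$. If equality holds, then $k=2$, $w_j(A)=s$ and $D=R=0$.
\end{lemma}

\begin{proof}
Every $B\in G_j$ other than $A$ meets $A$ in at most $r-1$ vertices. By Lemma~\ref{lem:local}(ii),
\[
M_j\le(r-1)(s-D_j+r-k)+(r-1)w_j(A).
\]
As $r-1\ge2$, this gives $e_j\le rs(r-k)-s+(r-1)w_j(A)$. Each of the other $r+1$ terms of $E$ is at most $-(r-k)s$, by Lemma~\ref{lem:ei}. Using Lemma~\ref{lem:local}(iii) we obtain
\[
E\le(r-1)w_j(A)-(r-k+1)s\le\Big(\frac{r-1}{k-1}-(r-k+1)\Big)s=-\frac{(k-2)(r-k)}{k-1}\,s.
\]
Thus $E\le0$, with equality only if $k=2$ and $w_j(A)=s$. Now apply Lemma~\ref{lem:surplus}.
\end{proof}

For an edge of type $1$ the quantity $E$ may be positive, so we need the other terms in Lemma~\ref{lem:surplus}.

\begin{lemma}\label{lem:one}
If $(j,A)$ has type $1$ then $\Delta>0$.
\end{lemma}

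\begin{proof}
By~\eqref{eq:row} we have $D_i=s$ for all $i\ne j$. Hence $mD=(r+1)s+D_j$, which implies
\begin{equation}\label{eq:D}
(r+1)s\le mD<2r.
\end{equation}
Pairs inside $A$ are covered only by edges of $G_j$, so $x(u,v)\le\ell_j(u)\le1$ for distinct $u,v\in A$. Let
\[
N=\sum_{u\ne v\in A}\big(1-x(u,v)\big)\qquad\text{and}\qquad P=\sum_{u\ne v\in A}\big(1-c\,\ell(u)\ell(v)\big)^2.
\]
Then $N\ge(r-1)D_j$. Also $R+N\ge P$, since for $0<x\le1$ we have
\[
(x-\theta)^2/x+1-x=1-2\theta+\theta^2/x\ge(1-\theta)^2.
\]
Substituting $C=r(r-1)-N$ in~\eqref{eq:E} gives $E=2s+2D_j-N$. Therefore
\[
R-E\ge R+N-2s-\frac{2N}{r-1}\ge\frac{r-3}{r-1}P-2s.
\]
By Lemma~\ref{lem:surplus},
\[
\Delta\ge(2r-1)D-\frac{2r^2s}{m}+(r+s)D^2-2(r-1)\sum_{u\in A}\delta_u^2+\frac{(r-3)r^2}{(r-1)m}P.
\]
Using both inequalities in~\eqref{eq:D} and $m\ge5$, we have
\[
(2r-1)D-\frac{2r^2s}{m}\ge\Big(2r-1-\frac{2r^2}{r+1}\Big)D=\frac{r-1}{r+1}D\ge\frac D2>\frac{D^2}{r}.
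\]
Since $r+s+1/r=r+1$, it follows that
\begin{equation}\label{eq:one}
\Delta>(r+1)D^2-2(r-1)\sum_{u\in A}\delta_u^2+\frac{(r-3)r^2}{(r-1)m}P.
\end{equation}

Choose $a\in A$ with $\delta_a$ maximum, and let $t=(2\delta_a-D)_+$, so that $0\le t\le D$. We have $2\sum_{u\in A}\delta_u^2\le D^2+t^2$. Indeed, if $t=0$ then $\sum\delta_u^2\le\delta_aD\le D^2/2$, and otherwise $\sum\delta_u^2\le\delta_a^2+(D-\delta_a)^2=(D^2+t^2)/2$. The first two terms on the right of~\eqref{eq:one} therefore sum to at least $2D^2-(r-1)t^2\ge-(r-3)t^2$. Thus
\[
\Delta>(r-3)\Big(\frac{r^2P}{(r-1)m}-t^2\Big),
\]
and we are done if $r=3$ or $t=0$.

Suppose then that $r\ge4$ and $t>0$. Fix any $b\in A\setminus\{a\}$, and note that $\delta_a-\delta_b\ge t$. For each $v\in A\setminus\{a,b\}$, the four ordered pairs formed by $v$ and one of $a,b$ contribute
\[
2\big(1-c\,\ell(a)\ell(v)\big)^2+2\big(1-c\,\ell(b)\ell(v)\big)^2\ge c^2(\delta_a-\delta_b)^2\ell(v)^2\ge c^2t^2(1-2\delta_v)
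\]
to $P$. As $\sum_{v\in A\setminus\{a\}}\delta_v<D/2$, we get $P\ge c^2t^2(r-2-D)$. By~\eqref{eq:D},
\[
\frac{r^2P}{m}\ge m(r-2-D)t^2\ge(r^2-2r-4)t^2\ge(r-1)t^2,
\]
where the last step uses $r\ge4$. Hence $\Delta>0$.
\end{proof}

We combine these results in the following lemma, which also rules out the case of equality in Lemma~\ref{lem:middle}.

\begin{lemma}\label{lem:final}
Every edge has type $r$ and surplus $0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:shared},~\ref{lem:middle} and~\ref{lem:one} every surplus is non-negative, so by Lemma~\ref{lem:average} every surplus is zero. The same three lemmas show that every edge has $D=R=0$, and either has type $r$, or has type $2$ and weight $s$.

Assume for a contradiction that $(j,A)$ has type $2$. By Lemma~\ref{lem:shared}, an edge that meets $A$ in exactly two vertices cannot have type $r$, so it has weight $s$. It follows from~\eqref{eq:row} that for each $i\ne j$ there is exactly one $B_i\in G_i$ with $|A\cap B_i|=2$. Consider distinct $u,v\in A$, and let $n$ be the number of $i\ne j$ with $A\cap B_i=\{u,v\}$. The edges of $G_j$ contribute between $s$ and $1$ to $x(u,v)$, and $x(u,v)=1+2/r$ as $D=R=0$. Thus
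\[
(n+1)s\le1+2/r\le ns+1.
\]
Since $3s\ge2>1+2/r$, this forces $n=1$. Hence $\binom r2=r+1$, which has no integer solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to prove the second statement, as a projective plane of order $r-1$ has $\tau^*=r-1+1/r$. Any two of the $H_i$ belong to some subcollection of size $r+2$, so we can assume that $m=r+2$.

Suppose first that $r=2$. If $H_1$ has two disjoint edges, then $H_2$, $H_3$ and $H_4$ are subgraphs of the $4$-cycle that joins them. Each has $\tau^*>1$, and so contains one of the two perfect matchings of this cycle. Two of them contain the same matching, which is impossible. By symmetry every $H_i$ is an intersecting graph with $\tau^*>1$, that is, a triangle. Cross-intersecting triangles are equal, so we are done.

Now suppose that $r\ge3$, and take a system as in Observation~\ref{obs:system}. By Lemmas~\ref{lem:final} and~\ref{lem:design} there is a projective plane $\Pi$ of order $r-1$ contained in every $H_i$. Thus any edge $A$ of any $H_i$ meets all lines of $\Pi$. In particular, $A$ contains two points of $\Pi$; let $L$ be the line through them. If there were a point $p\in L\setminus A$, then the $r$ lines through $p$ would contain at least $r+1$ points of $A$. So $A=L$, and hence $H_i=\Pi$.
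\end{proof}

\section{An application to monochromatic components}

Gy\'arf\'as~\cite{G} proved that every $r$-colouring of the edges of $K_n$ has a monochromatic component with at least $n/(r-1)$ vertices. This also follows from F\"uredi's theorem, as an intersecting $r$-partite $r$-graph is not a projective plane and so has $\tau^*\le r-1$. We first prove a version of the latter statement for several hypergraphs.

\begin{theorem}\label{th:partite}
Let $r\ge4$, and let $H_1,\dots,H_{r+2}$ be pairwise cross-intersecting $r$-partite $r$-graphs with the same vertex classes. Then $\tau^*(H_i)\le r-1$ for some $i$.
\end{theorem}

\begin{proof}
Suppose not, and apply Observation~\ref{obs:system} with $\lambda=1$, $m=r+2$ and $\tau=r-1$. Then $s=1$, and every edge has $D_i>0$ for all $i$. Let $Q_1,\dots,Q_r$ be the sums of $\ell(u)^2$ over the vertex classes. Pairs inside a class have $x(u,v)=0$, so by Lemma~\ref{lem:global},
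\[
\av{\phi}\le m\Big(Q^2-\sum_{a=1}^rQ_a^2\Big)\le\frac{r-1}{r}\,mQ^2\le\frac{(r-1)^2}{r}\av{\ell(A)^2}.
\]
We obtain a contradiction by showing that $\phi>(r-1)^2\ell(A)^2/r$ for every edge $(j,A)$.

Since $\ell(u)\ell(v)\ge\ell(u)+\ell(v)-1$, we have $\sum_{u\ne v\in A}\ell(u)\ell(v)\ge(r-1)(r-2D)$. Observation~\ref{obs:expand} with $c=m/(r-1)$ now gives $\phi/(r-1)^2\ge2r-4D-C/m$, where $C=\sum_iM_i$. As $mD^2\le\sum_iD_i^2$, it follows that
\[
\frac{\phi}{(r-1)^2}-\frac{\ell(A)^2}{r}\ge r-2D-\frac{D^2}{r}-\frac Cm\ge-\frac1m\sum_{i=1}^mf_i,
\]
where $f_i=M_i+2D_i+D_i^2/r-r$. It remains to show that $\sum_if_i<0$.

Let $k$ be the type of $(j,A)$. For $i\ne j$, Lemma~\ref{lem:local}(i) gives $0<D_i\le1$ and
\[
f_i\le k(1-D_i)+(2+1/r)D_i-r.
\]
Also $f_j\le M_j+3D_j-r$, as $D_j\le r$. If $k\ge3$, then $f_i<k-r$ for $i\ne j$, and $f_j\le r(r-k)$ by Lemma~\ref{lem:local}(ii). Thus $\sum_if_i<-(r-k)\le0$. If $k\le2$, then $f_i\le2+1/r-r$ for $i\ne j$. Moreover $M_j\le(r-1)\ell_j(A)=(r-1)(r-D_j)$, so $f_j\le r(r-2)$ as $r\ge4$. Thus
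\[
\sum_if_i\le r(r-2)-(r+1)(r-2-1/r)=3+1/r-r<0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:components}
Let $r\ge4$. For every $r$-colouring of the edges of a complete multipartite graph with non-empty parts $U_1,\dots,U_{r+2}$, there is some $i$ and a monochromatic component that contains at least $|U_i|/(r-1)$ vertices of $U_i$.
\end{corollary}

\begin{proof}
For each vertex $z$, let $A_z$ be the set of the $r$ monochromatic components that contain $z$. Here components are labelled by their colours and may be single vertices. The $r$-graphs $H_i=\{A_z:z\in U_i\}$ are pairwise cross-intersecting and $r$-partite, with one vertex class for each colour. Let $n_i$ be the largest number of vertices of $U_i$ in one component. Giving each $A\in H_i$ the weight $|\{z\in U_i:A_z=A\}|/n_i$ defines a fractional matching of size $|U_i|/n_i$. By Theorem~\ref{th:partite} this is at most $r-1$ for some $i$.
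\end{proof}

For $r\ge4$ we recover the theorem of Gy\'arf\'as by taking each part to be a copy of $V(K_n)$, and colouring the edges between copies of the same vertex arbitrarily.

When $r$ is a prime power, neither Theorem~\ref{th:partite} nor Corollary~\ref{cor:components} holds with $r$ in place of $r+2$. To see this, use the lines of one parallel class of an affine plane of order $r$ as the colours, and the other $r$ parallel classes as the parts. Colour the edge between two lines by the colour that passes through their common point. Then each monochromatic component contains exactly one of the $r$ vertices in each part.

\section{Concluding remarks and open problems}

Theorem~\ref{th:main} determines $g(r,m)$ for all $m\ge r+2$ when there is a projective plane of order $r-1$. When there is no such plane, the results of~\cite{AHJ} and~\cite{F} together give $g(r,m)\le r-1$ for $m\ge r^2-r+1$. Our count of pairs does not detect this further drop.

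\begin{problem}
Suppose that there is no projective plane of order $r-1$. Is $g(r,r+2)\le r-1$?
\end{problem}

We have not found the exact number of hypergraphs needed in our other two theorems. It seems plausible that Theorem~\ref{th:lambda} holds whenever $m\ge1+(r^2-\lambda)/(r-\lambda)$, which would be best possible for the parameters of affine geometries; for $\lambda=1$ this follows from Theorem~\ref{th:main}. In Theorem~\ref{th:partite} and Corollary~\ref{cor:components}, the optimal number for a prime power $r\ge4$ is either $r+1$ or $r+2$, and we expect that it is $r+1$.

More generally, F\"uredi proved that $\tau^*(H)\le(r-1+1/r)n$ for every $r$-graph $H$ with no $n+1$ pairwise disjoint edges. It is natural to ask how many $r$-graphs with $\tau^*>(r-1+1/r)n$ are needed to guarantee $n+1$ pairwise disjoint edges taken from distinct hypergraphs. Theorem~\ref{th:main} deals with the case $n=1$.

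\end{document}
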